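\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Bw}{{\boldsymbol{w}}}
\newcommand{\Bg}{{\boldsymbol{g}}}
\newcommand{\Ba}{{\boldsymbol{a}}}
\newcommand{\Bn}{{\boldsymbol{n}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\Bt}{{\boldsymbol{\tau}}}
\newcommand{\Bp}{{\boldsymbol{\phi}}}
\newcommand{\BU}{{\boldsymbol{U}}}
\newcommand{\BD}{{\boldsymbol{D}}}
\newcommand{\Hs}{\mathcal{H}_\sigma(\Omega)}
\newcommand{\Cs}{\mathcal{C}_\sigma(\Omega)}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mfc}{\mathfrak{c}}
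\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Leray problem with full slip boundary conditions]
{A short solution of the Leray problem in two-dimensional channels with full slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Sha, Wang, and Xie on the steady Navier-Stokes system in a two-dimensional channel with straight outlets and full slip boundary conditions. For every flux there is a solution converging exponentially to the uniform flow, and for small flux it is the only solution whose Dirichlet integral has subcubic growth. The a priori bound comes from one pointwise identity for the convection term. Decay and uniqueness both come from one local energy inequality in a straight outlet. The pressure never enters the argument.
\end{abstract}

\maketitle

\section{Introduction}
The steady motion of a viscous incompressible fluid through a channel $\Omega$ is governed by the Navier-Stokes system
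\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta \Bu+\Bu\cdot \nabla \Bu +\nabla p=0 &&\text{ in }\Omega,\\
&\Div\Bu=0&&\text{ in }\Omega,
\end{aligned}\right.
\end{equation}
for the velocity $\Bu$ and the pressure $p$. When the outlets are straight, the Leray problem asks for a solution which carries a given flux $\Phi\ge0$ and satisfies
\begin{equation}\label{far}
\Bu\to\BU\quad\text{at far fields},
\end{equation}
where $\BU$ is the shear flow of flux $\Phi$ in the outlet.

For no-slip walls, Amick \cite{A} solved the problem when $\Phi$ is small. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, and obtained uniqueness and \eqref{far} for small flux. We refer to \cite[Chapter XIII]{Ga} for this theory and to \cite{GGKRS} for recent work on large flux.

This paper is concerned with the full slip boundary conditions
\begin{equation}\label{BC}
\Bu\cdot \Bn=0,\qquad \Bn\cdot \BD(\Bu)\cdot \Bt=0\quad\text{on }\partial\Omega.
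\end{equation}
Here $\BD(\Bu)=\frac12(\nabla\Bu+\nabla\Bu^{T})$, and $\Bn$, $\Bt$ are the unit outer normal and the unit tangent. Mucha \cite{Mu1,Mu2} proved existence for any flux, and exponential convergence, in planar channels with one straight wall. This geometric restriction was removed independently by Sha, Wang, and Xie \cite{SWX} and by Li, Pan, and Yang \cite{LPY}, and both papers prove uniqueness for small flux. The paper \cite{LPY} also treats more general strips and walls with friction. Further results for positive friction can be found in \cite{SWX2,LH}.

Our aim is a simpler proof of the main theorem of \cite{SWX}. As in that paper, let
\begin{equation}\label{defOmega}
\Omega=\{(x_1,x_2):x_1\in\R,\ f_1(x_1)<x_2<f_2(x_1)\},
\end{equation}
where $f_1<f_2$ are smooth, and $f_1(t)=-1$, $f_2(t)=1$ for $|t|\ge L$. After enlarging $L$ we may take it to be a positive integer. The shear flow is then the constant field $\BU=\frac\Phi2\Be_1$. A \emph{flux carrier} is a field $\Bg\in C^\infty(\overline\Omega)$ such that
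\begin{equation}\label{carrier}
\left\{\begin{aligned}
&\Div \Bg=0 &&\text{ in }\Omega,\\
&\Bg\cdot \Bn=0,\quad \Bn\cdot \BD(\Bg)\cdot \Bt=0 &&\text{ on }\partial\Omega,\\
&\Bg\to \BU &&\text{ as }|x_1| \to \infty.
\end{aligned}\right.
\end{equation}

The statement uses the following spaces and notion of solution.

\begin{definition}
Put $\Omega_{a,b}=\Omega\cap\{a<x_1<b\}$ and $\Omega_t=\Omega_{-t,t}$. A function belongs to $H^k_{loc}(\Omega)$ if it lies in $H^k(\Omega_t)$ for all $t>0$. If $\Bv\in H^1_{loc}(\Omega)$ is divergence free and tangent to $\partial\Omega$, then its \emph{flux} $\int_{f_1(x_1)}^{f_2(x_1)}v_1\,dx_2$ does not depend on $x_1$. We call such a field \emph{admissible} when its flux is zero.

Let $\Cs$ be the space of divergence free fields in $C_c^\infty(\overline\Omega)$ which are tangent to $\partial\Omega$, and let $\Hs$ be its closure in $H^1(\Omega)$. Every element of $\Hs$ is admissible.
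\end{definition}

\begin{definition}
A \emph{weak solution with flux $\Phi$} of \eqref{NS} and \eqref{BC} is a divergence free field $\Bu\in H^1_{loc}(\Omega)$, tangent to $\partial\Omega$ and of flux $\Phi$, such that
\begin{equation}\label{weak}
\mcN(\Bu,\Bp):=\int_\Omega 2\BD(\Bu):\BD(\Bp)+(\Bu\cdot\nabla\Bu)\cdot\Bp\,dx=0
\quad\text{for all }\Bp\in\Cs.
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{SWX}}]\label{main}
Let $\Omega$ be as in \eqref{defOmega} and let $\Phi\ge0$. There are constants $C_1,C_2,C_3$ depending only on $\Phi$ and $\Omega$, and $\Phi_0>0$ depending only on $\Omega$, for which the following holds.
\begin{enumerate}
\item[(i)] There is a weak solution $\Bu=\Bg+\Bv$ with flux $\Phi$, where $\Bg$ is a flux carrier, $\Bv\in\Hs$, and $\|\Bv\|_{H^1(\Omega)}\le C_1$.
\item[(ii)] For all $T\ge L+1$,
\begin{equation}\label{exp}
\|\Bu-\BU\|_{H^1(\Omega\cap\{|x_1|>T\})}\le C_3e^{-T/C_2}.
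\end{equation}
\item[(iii)] If $\Phi<\Phi_0$, then $\Bu$ is the only weak solution with flux $\Phi$ in
\[
\mathcal S=\Big\{\Bw\in H^1_{loc}(\Omega):\ \liminf_{t\to\infty}t^{-3}\|\nabla\Bw\|_{L^2(\Omega_t)}^2=0\Big\}.
\]
\end{enumerate}
\end{theorem}

We add three comments on the statement and its proof.

\begin{remark}
By \eqref{carrier}, $\int_\Omega2\BD(\Bg):\BD(\Bp)\,dx=-\int_\Omega\Delta\Bg\cdot\Bp\,dx$. Hence \eqref{weak} for $\Bu=\Bg+\Bv$ is the identity which defines solutions in \cite{SWX}, and \eqref{weakH} below extends it to all $\Bp\in\Hs$. A smooth solution of \eqref{NS}--\eqref{BC} is a weak solution with flux $\Phi$, so it is covered by (iii). Recovery of the pressure and higher regularity (see \cite{Mu1,LPY}) are not part of the theorem, and we do not use them.
\end{remark}

\begin{remark}
The proof is simpler than the earlier ones in three respects.

(a) The carrier is given by a single stream function with one parameter. The identity \eqref{lamb} reduces the critical term $\int(\Bv\cdot\nabla\Bg)\cdot\Bv$ to first derivatives of that function. This replaces the componentwise integrations by parts of \cite{SWX} and the calculus in curvilinear coordinates of \cite{LPY}.

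(b) In \cite{SWX,LPY}, decay and uniqueness require two different localized energy arguments. We localize only once, in a straight outlet and around the constant flow. This gives the stronger fact that, for \emph{any} flux, \emph{every} weak solution in $\mathcal S$ converges exponentially to $\BU$ (Proposition \ref{decay}). Uniqueness then follows as in a bounded domain.

(c) We truncate the stream function instead of the velocity, so all test fields are solenoidal. The pressure and the Bogovskii operator therefore disappear.
\end{remark}

\begin{remark}
Several ideas are taken from earlier work. The logarithmic cutoff is Hopf's \cite{Ho}. The shape of the carrier, a thin wall layer which merges slowly into $\BU$, and the use of Hardy's inequality for the normal velocity follow \cite{SWX}, which builds on \cite{A,Mu1}. A similar layer along a symmetry axis is Fujita's virtual drain \cite{Fu}. The identity \eqref{lamb} comes from the classical rotational form of the convection term. Galerkin's method is also used in \cite{LPY}. The alternative between finite energy and cubic growth is an instance of the method of \cite{LS}, and stream functions were used for Saint-Venant estimates of plane flows by Horgan \cite{Hor}.
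\end{remark}

Section 2 lists the textbook results we need and draws two consequences. The flux carrier is constructed in Section 3. Parts (i) and (ii) of Theorem \ref{main} are proved in Section 4, and part (iii) in Section 5.

\section{Preliminaries}
Throughout, $C$ denotes a constant depending only on $\Omega$. We write $\partial_i=\partial_{x_i}$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Fix $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. The normalized height
\[
s(x)=\frac{x_2-f_1(x_1)}{f_2(x_1)-f_1(x_1)}
\]
equals $0$ on the lower wall and $1$ on the upper wall. Its first and second derivatives are bounded, and $\nabla s=\frac12\Be_2$ for $|x_1|\ge L$. For integers $j\ge L$ or $j\le-L-1$, the sets $Q_j=\Omega_{j,j+1}$ are translates of one rectangle.

We use four classical results. In the first two, $Q\subset\R^2$ is a bounded Lipschitz domain.
\begin{itemize}
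\item \emph{Rellich's theorem.} The embedding $H^1(Q)\subset L^4(Q)$ is compact.
\item \emph{Korn's inequality} \cite[Chapter I, \S2]{OSY}. If a closed subspace $V$ of $H^1(Q;\R^2)$ contains no nonzero rigid motion $(b_1+ax_2,\,b_2-ax_1)$, then $\|\Bv\|_{H^1(Q)}\le C_V\|\BD(\Bv)\|_{L^2(Q)}$ for $\Bv\in V$.
\item \emph{Hardy's inequality} \cite{HLP}. If $q\in H^1(0,h)$ and $q(0)=0$, then $\int_0^h t^{-2}q^2\,dt\le4\int_0^h|q'|^2\,dt$.
\item \emph{Brouwer's theorem}, in the form of \cite[\S9.1]{Ev}. If $P:\R^k\to\R^k$ is continuous and $P(\xi)\cdot\xi\ge0$ whenever $|\xi|=R>0$, then $P$ has a zero with $|\xi|\le R$.
\end{itemize}

\begin{lemma}\label{korn}
Let $Q$ be $\Omega$ or one of the rectangles $Q_j$. Then $\|\cdot\|_{L^4(Q)}\le C\|\cdot\|_{H^1(Q)}$. Moreover, there is $\mfc>0$, depending only on $\Omega$, such that
\[
\mfc\|\Bv\|_{H^1(Q)}^2\le2\|\BD(\Bv)\|_{L^2(Q)}^2
\]
for every admissible $\Bv$ which belongs to $H^1(Q)$.
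\end{lemma}
\begin{proof}
First let $Q$ be $Q_j$ or $\Omega_{L+1}$. Let $V\subset H^1(Q;\R^2)$ be the closed subspace of fields which are tangent to the walls and have zero flux through every cross section. The walls of $Q$ contain a horizontal segment, so a rigid motion in $V$ has $a=b_2=0$, and zero flux then gives $b_1=0$. Thus both inequalities hold on $Q$, with constants independent of $j$. Up to a null set, $\Omega$ is a disjoint union of $\Omega_{L+1}$ and rectangles $Q_j$, so the case $Q=\Omega$ follows by summation.
\end{proof}

If $\Ba\in H^1_{loc}(\Omega)$ is divergence free, tangent to $\partial\Omega$, and lies in $L^\infty(\Omega)+L^4(\Omega)$, then
\begin{equation}\label{skew}
\int_\Omega(\Ba\cdot\nabla\Bv)\cdot\Bv\,dx=0\quad\text{for all }\Bv\in\Hs.
\end{equation}
For $\Bv\in\Cs$ this is the divergence theorem, and the integral is continuous in $\Bv\in H^1(\Omega)$ by Lemma \ref{korn}.

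\begin{lemma}\label{stream}
Every admissible field has the form $\Bv=\nabla^\perp\psi$, where $\psi\in H^2_{loc}(\Omega)$ vanishes on $\partial\Omega$ and
\begin{equation}\label{psi}
\|\psi\|_{H^2(\Omega_{a,b})}\le C\|\Bv\|_{H^1(\Omega_{a,b})}\quad\text{for all }a<b.
\end{equation}
For $\zeta\in C_c^\infty(\R)$, the field $\nabla^\perp(\zeta(x_1)\psi)$ is an $H^1$ limit of elements of $\Cs$ supported in a fixed bounded set. If in addition $\Bv\in H^1(\Omega)$, then $\Bv\in\Hs$.
\end{lemma}
\begin{proof}
Since $\Omega$ is simply connected, $\Bv$ has a stream function $\psi$. It is constant on each wall, and the two constants differ by the flux, so both can be taken to be zero. Poincar\'e's inequality on vertical segments gives \eqref{psi}.

In the coordinates $(x_1,s)\in\R\times(0,1)$, extend $\zeta\psi$ to an odd, $2$-periodic function of $s$. The extension is locally in $H^2$, because $\zeta\psi$ vanishes at $s=0$ and $s=1$. Its mollifications $\psi_k$ by radial kernels are odd about these two lines, and hence vanish on them. Back in the coordinates $x$, the fields $\nabla^\perp\psi_k\in\Cs$ give the required approximation.

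Finally, if $\Bv\in H^1(\Omega)$, then $\psi\in H^2(\Omega)$ and $\theta(x_1/k)\psi\to\psi$ in $H^2(\Omega)$. Hence $\Bv\in\Hs$.
\end{proof}

\section{Flux carrier}
For $0<\varepsilon\le1/(L+1)$, set $\chi(x_1)=\theta(\varepsilon x_1)$ and $\mu(s)=\theta(\varepsilon\log s)$, with $\mu(0)=0$. The function $\mu$ is smooth on $[0,1]$, equals $0$ near $s=0$, and equals $1$ near $s=1$. Moreover,
\begin{equation}\label{small}
|\chi'|\le C\varepsilon,\qquad |\mu'(s)|\le\frac{C\varepsilon}{s}.
\end{equation}
Define
\begin{equation}\label{defg}
\Bg=\Phi\nabla^\perp G,\qquad G=\chi\,\mu(s)+(1-\chi)\,s.
\end{equation}

\begin{lemma}\label{key}
The field $\Bg$ is a flux carrier, has flux $\Phi$, and equals $\BU$ for $|x_1|\ge2/\varepsilon$. There is $C_0>0$, depending only on $\Omega$, such that
\begin{equation}\label{hopf}
\left|\int_\Omega(\Bv\cdot\nabla\Bg)\cdot\Bv\,dx\right|\le C_0\,\varepsilon\Phi\,\|\Bv\|_{H^1(\Omega)}^2\quad\text{for all }\Bv\in\Cs.
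\end{equation}
\end{lemma}
\begin{proof}
We have $G=0$ on the lower wall, $G=1$ on the upper wall, and $G=s$ for $|x_1|\ge2/\varepsilon$. This gives all the properties in the first sentence except the stress condition. Where $|x_1|<1/\varepsilon$, we have $G=\mu(s)$, so $\Bg$ vanishes near the walls. Where $|x_1|>L$, the walls are horizontal and $2\Bn\cdot\BD(\Bg)\cdot\Bt=\pm\Phi(\partial_2^2G-\partial_1^2G)$. This is zero, since $G$ is constant along each wall and affine in $x_2$ near it.

To prove \eqref{hopf}, let $\omega=\partial_1v_2-\partial_2v_1$, so that $\Bv\cdot\nabla\Bv-\frac12\nabla|\Bv|^2=\omega\,(-v_2,v_1)$. For any smooth function $A$, taking the scalar product with $\Ba=\nabla^\perp A$ and using $\Div\Bv=\Div\Ba=0$ gives
\begin{equation}\label{lamb}
(\Bv\cdot\nabla\Ba)\cdot\Bv=\omega\,\Bv\cdot\nabla A+\Div\Big((\Bv\cdot\Ba)\Bv-\tfrac12|\Bv|^2\Ba\Big).
\end{equation}
Take $A=\Phi G$. Both $\Bv$ and $\Bg$ are tangent to the walls, so the divergence integrates to zero. Since $\nabla s=\frac12\Be_2$ wherever $\chi\ne1$, we obtain
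\begin{equation}\label{three}
\int_\Omega(\Bv\cdot\nabla\Bg)\cdot\Bv\,dx
=\Phi\int_\Omega\omega\Big[\chi\mu'(s)\,\Bv\cdot\nabla s+\chi'(\mu(s)-s)v_1+\tfrac12(1-\chi)v_2\Big]dx.
\end{equation}
We check that each of the three terms contributes at most $C\varepsilon\Phi\|\Bv\|_{H^1(\Omega)}^2$.

For the first term, note that $\Bv\cdot\nabla s$ vanishes on the lower wall, where $\nabla s$ is normal. By \eqref{small} and Hardy's inequality on vertical segments,
\[
\|\mu'(s)\,\Bv\cdot\nabla s\|_{L^2(\Omega)}\le C\varepsilon\|\partial_2(\Bv\cdot\nabla s)\|_{L^2(\Omega)}\le C\varepsilon\|\Bv\|_{H^1(\Omega)}.
\]
The second term contains the factor $\chi'$, and $|\mu(s)-s|\le1$. For the third, \eqref{lamb} with $A=x_2$ reads $\omega v_2=\frac12\partial_1(v_2^2-v_1^2)-\partial_2(v_1v_2)$. As $v_2=0$ on the horizontal walls,
\[
\int_\Omega(1-\chi)\,\omega v_2\,dx=\frac12\int_\Omega\chi'\,(v_2^2-v_1^2)\,dx,
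\]
and \eqref{small} applies again.
\end{proof}

\section{Existence and far field behavior}
From now on, $\Bg$ is the field \eqref{defg} with
\[
\varepsilon=\frac{1}{\max\{1,\Phi\}}\min\Big\{\frac1{L+1},\frac{\mfc}{2C_0}\Big\},
\]
so that $C_0\varepsilon\Phi\le\mfc/2$. Since $\nabla\Bg$ has compact support, the number
\[
M=2\|\nabla\Bg\|_{L^2(\Omega)}+\|\Bg\cdot\nabla\Bg\|_{L^2(\Omega)}
\]
is finite. It depends only on $\Phi$ and $\Omega$. For $\Phi\le1$ the function $G$ does not depend on $\Phi$, and therefore
\begin{equation}\label{Msmall}
M\le C\Phi\quad\text{if }\Phi\le1.
\end{equation}

If $\Bu\in\Bg+\Hs$, then $\nabla\Bu\in L^2(\Omega)$ and $\Bu\in L^\infty(\Omega)+L^4(\Omega)$, so $\mcN(\Bu,\cdot)$ is continuous on $\Hs$. For such $\Bu$, \eqref{weak} is thus equivalent to
\begin{equation}\label{weakH}
\mcN(\Bu,\Bp)=0\quad\text{for all }\Bp\in\Hs,
\end{equation}
and it suffices to verify \eqref{weakH} on a dense subset.

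\begin{pro}\label{existence}
There is $\Bv\in\Hs$ with $\|\Bv\|_{H^1(\Omega)}\le2M/\mfc$ such that $\Bu=\Bg+\Bv$ is a weak solution with flux $\Phi$. In particular, $\|\nabla\Bu\|_{L^2(\Omega)}\le CM$ and $\Bu\in\mathcal S$.
\end{pro}
\begin{proof}
We have $|\mcN(\Bg,\Bp)|\le M\|\Bp\|_{H^1(\Omega)}$. If $M=0$ we take $\Bv=0$, so assume $M>0$. For $\Bv\in\Cs$, \eqref{skew} and Lemmas \ref{korn} and \ref{key} give
\[
\begin{aligned}
\mcN(\Bg+\Bv,\Bv)&=2\|\BD(\Bv)\|_{L^2(\Omega)}^2+\int_\Omega(\Bv\cdot\nabla\Bg)\cdot\Bv\,dx+\mcN(\Bg,\Bv)\\
&\ge\frac\mfc2\|\Bv\|_{H^1(\Omega)}^2-M\|\Bv\|_{H^1(\Omega)}.
\end{aligned}
\]
This is nonnegative when $\|\Bv\|_{H^1(\Omega)}=2M/\mfc$.

Choose finite-dimensional subspaces $X_1\subset X_2\subset\cdots$ of $\Cs$ whose union is dense in $\Hs$. Brouwer's theorem, applied in $X_k$ with the $H^1$ inner product, provides $\Bv_k\in X_k$ such that
\[
\|\Bv_k\|_{H^1(\Omega)}\le2M/\mfc,\qquad \mcN(\Bg+\Bv_k,\Bp)=0\quad\text{for all }\Bp\in X_k.
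\]
A subsequence converges to some $\Bv$, weakly in $\Hs$ and strongly in $L^4(\Omega_t)$ for every $t$. The limit obeys the same bound. Each $\Bp\in\bigcup_kX_k$ has compact support, so we may pass to the limit and obtain $\mcN(\Bg+\Bv,\Bp)=0$. This proves \eqref{weakH}.
\end{proof}

The next result concerns an arbitrary solution, and its proof takes place entirely in the outlets.

\begin{pro}\label{decay}
Let $\Phi\ge0$, and let $\Bu\in\mathcal S$ be any weak solution with flux $\Phi$. Then $\nabla\Bu\in L^2(\Omega)$, and \eqref{exp} holds for all $T\ge L+1$, with constants depending only on $\Omega$, $\Phi$, and an upper bound for $\|\nabla\Bu\|_{L^2(\Omega)}$.
\end{pro}
\begin{proof}
We write the argument for the right outlet. It does not use the direction of the flow, so it applies equally to the left one.

The field $\Bw=\Bu-\Phi\nabla^\perp s$ is admissible, and it equals $\Bu-\BU$ for $|x_1|\ge L$. Let $\psi$ be its stream function from Lemma \ref{stream}. For $j\ge L$ put
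\[
E_j=\|\nabla\Bu\|_{L^2(Q_j)}^2=\|\nabla\Bw\|_{L^2(Q_j)}^2.
\]
By Lemma \ref{korn} and \eqref{psi},
\begin{equation}\label{cell}
\|\Bw\|_{H^1(Q_j)}+\|\psi\|_{H^2(Q_j)}\le CE_j^{1/2},\qquad \|\Bu\|_{L^4(Q_j)}\le C\big(\Phi+E_j^{1/2}\big).
\end{equation}

\emph{Step 1. Local energy inequality.} Let $m\ge L$ and $n\ge m+2$ be integers. Choose a smooth $\zeta(x_1)$ which is supported in $[m,n+1]$, equals $1$ on $[m+1,n]$, and satisfies $\|\zeta\|_{C^2}\le C$. By Lemma \ref{stream}, we may test \eqref{weak} with
\[
\Bp=\nabla^\perp(\zeta\psi)=\zeta\Bw-\zeta'\psi\,\Be_2.
\]
On the support of $\Bp$ we have $\nabla\Bu=\nabla\Bw$, and the divergence theorem gives $\int_\Omega\zeta(\Bu\cdot\nabla\Bw)\cdot\Bw\,dx=-\frac12\int_\Omega\zeta'u_1|\Bw|^2\,dx$. Therefore
\[
2\int_{\Omega_{m+1,n}}|\BD(\Bw)|^2\,dx
=\int_{Q_m\cup Q_n}\zeta'\Big(\tfrac12u_1|\Bw|^2+\psi\,\Bu\cdot\nabla w_2\Big)-2\BD(\Bw):\BD(\Bp)\,dx.
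\]
Apply Lemma \ref{korn} on each rectangle on the left. On the right, use H\"older's inequality, with exponents $4,4,2$ for the triple products, and then \eqref{cell}. The result is
\begin{equation}\label{local}
\sum_{m<j<n}E_j\le\Psi(E_m)+\Psi(E_n),\qquad\Psi(\tau)=C\big(1+\Phi+\tau^{1/2}\big)\tau.
\end{equation}

\emph{Step 2. Finiteness of the energy.} Let $Y_n=\sum_{L<j<n}E_j$, and suppose that $Y_n\to\infty$. By \eqref{local}, $Y_n\le\Psi(E_L)+\Psi(E_n)$. Hence $E_n\to\infty$, and then $Y_n=O(E_n^{3/2})$. So there is $\delta\in(0,1)$ such that $Y_n\ge1$ and $E_n\ge7\delta Y_n^{2/3}$ for all large $n$. For these $n$,
\[
Y_{n+1}=Y_n+E_n\ge Y_n+7\delta Y_n^{2/3}\ge\big(Y_n^{1/3}+\delta\big)^3.
\]
Thus $\liminf_{n\to\infty}n^{-3}Y_n\ge\delta^3$. Since $Y_{\lfloor t\rfloor}\le\|\nabla\Bu\|_{L^2(\Omega_t)}^2$, this contradicts $\Bu\in\mathcal S$. Hence $\sum_jE_j<\infty$. Together with the left outlet, this shows that $\nabla\Bu\in L^2(\Omega)$.

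\emph{Step 3. Exponential decay.} Let $R_m=\sum_{j>m}E_j$ and $K=C(1+\Phi+\|\nabla\Bu\|_{L^2(\Omega)})$, with $C$ as in \eqref{local}. Since $E_n\to0$, letting $n\to\infty$ in \eqref{local} gives
\[
R_m\le KE_m=K(R_{m-1}-R_m)\quad\text{for }m\ge L+1.
\]
It follows that $R_m\le\big(\frac K{K+1}\big)^{m-L}R_L$ for $m\ge L$. By \eqref{cell}, for $T\ge L+1$,
\[
\|\Bu-\BU\|_{H^1(\Omega\cap\{x_1>T\})}^2\le CR_{\lfloor T\rfloor-1}\le C\|\nabla\Bu\|_{L^2(\Omega)}^2\Big(\frac K{K+1}\Big)^{T-L-2}.
\]
Adding the same bound for the left outlet proves \eqref{exp}.
\end{proof}

\section{Uniqueness for small flux}
By Proposition \ref{decay}, the difference of two solutions in $\mathcal S$ is itself a test field, so no further localization is needed.

\begin{pro}\label{unique}
There is $\Phi_0>0$, depending only on $\Omega$, such that for $\Phi\in[0,\Phi_0)$ every weak solution $\widetilde\Bu\in\mathcal S$ with flux $\Phi$ coincides with the solution $\Bu$ of Proposition \ref{existence}.
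\end{pro}
\begin{proof}
Let $\Phi\le1$. The field $\Bw=\widetilde\Bu-\Bu$ is admissible, and it lies in $H^1(\Omega)$ by Proposition \ref{decay}. By Lemma \ref{stream}, $\Bw\in\Hs$. Thus $\Bu$ and $\widetilde\Bu$ both belong to $\Bg+\Hs$ and satisfy \eqref{weakH}. Taking $\Bp=\Bw$ and subtracting, we find
\[
2\|\BD(\Bw)\|_{L^2(\Omega)}^2+\int_\Omega(\widetilde\Bu\cdot\nabla\Bw)\cdot\Bw\,dx+\int_\Omega(\Bw\cdot\nabla\Bu)\cdot\Bw\,dx=0.
\]
The middle term vanishes by \eqref{skew}. Lemma \ref{korn}, Proposition \ref{existence}, and \eqref{Msmall} now give
\[
\mfc\|\Bw\|_{H^1(\Omega)}^2\le\|\nabla\Bu\|_{L^2(\Omega)}\|\Bw\|_{L^4(\Omega)}^2\le C_4\Phi\|\Bw\|_{H^1(\Omega)}^2,
\]
where $C_4>0$ depends only on $\Omega$. Hence $\Bw=0$ if $\Phi<\Phi_0:=\min\{1,\mfc/C_4\}$.
\end{proof}

Proposition \ref{existence} is part (i) of Theorem \ref{main}, with $C_1=2M/\mfc$. Proposition \ref{decay} and the bound $\|\nabla\Bu\|_{L^2(\Omega)}\le CM$ give part (ii). Proposition \ref{unique} is part (iii).

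\end{document}
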